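\documentclass[journal,onecolumn,11pt,final]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SD}{\Sigma\Delta}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Quantization for Low-Rank Matrix Recovery:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lybrand and Saab on recovering approximately low-rank matrices from noisy, Sigma-Delta ($\SD$) quantized, sub-Gaussian measurements. The decoder, the number of measurements, the probability of success and all three terms of the error bound are those of the original theorem. We first average the measurements over disjoint blocks, which suppresses the quantization error and preserves independence. A second moment computation then shows that the averaged measurements need only roughly preserve the norms of finitely many fixed matrices, so a union bound completes the proof. The argument needs no restricted isometry property, chaining, spectral analysis of the difference matrix, or previous recovery theorem.
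\end{abstract}
\begin{IEEEkeywords}
Compressed sensing, quantization, low-rank, nuclear norm, Maurey's empirical method, one-bit
\end{IEEEkeywords}

\section{Introduction}

Suppose that an unknown matrix $X\in\R^{n_1\times n_2}$ is observed through the linear map
\begin{equation}\label{eq:M}
\M(X)=\big(\langle A_1,X\rangle,\dots,\langle A_m,X\rangle\big)\in\R^m,
\end{equation}
where the matrices $A_i$ have independent sub-Gaussian entries. The measurements are perturbed by noise $e$ with $\|e\|_\infty\le\epsilon$ and passed to a stable $\SD$ quantizer of order $r$. The output $q$ has entries in a finite alphabet and satisfies
\begin{equation}\label{eq:state}
\M(X)+e-q=D^ru,\qquad \|u\|_\infty\le\gamma(r).
\end{equation}
Here $D$ is the $m\times m$ difference matrix, given by $(Du)_i=u_i-u_{i-1}$ with $u_0=0$, and $\gamma(r)$ is the stability constant of the quantizer. To estimate $X$ from $q$, one solves the convex program
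\begin{align}\label{eq:decoder}
(X^\sharp,\nu^\sharp)\in\arg\min_{(Z,\nu)}\|Z\|_*\ \text{ subject to }\ &\|D^{-r}(\M(Z)+\nu-q)\|_2\le\gamma(r)\sqrt m\notag\\
\text{and }\ &\|\nu\|_2\le\epsilon\sqrt m .
\end{align}
The main theorem of Lybrand and Saab \cite{LS} states that if $m\ge\ell\ge c_1k\max\{n_1,n_2\}$, then outside an event of probability $c_2\exp(-c_3\ell)$, and uniformly in $X$,
\begin{equation}\label{eq:LS}
\|X^\sharp-X\|_F\le C(r)\left(\Big(\frac m\ell\Big)^{-r+1/2}\beta+\frac{\sigma_k(X)_*}{\sqrt k}+\sqrt{\frac m\ell}\,\epsilon\right).
\end{equation}
Above, $\beta$ is the step-size of the alphabet, and $\sigma_k(X)_*$ is the nuclear norm distance from $X$ to the matrices of rank at most $k$. Our aim is to prove \eqref{eq:LS} from first principles.

\subsection{Background and prior work}

G\"unt\"urk et al.\ \cite{GLPSY} introduced $\SD$ quantization to compressed sensing, and their analysis rests on estimates for the singular values of $D^{-r}$. Feng and Krahmer \cite{FK} simplified it by projecting the measurements onto the leading right singular vectors of $D^{-r}$ and proving a restricted isometry property (RIP) for the result. Saab, Wang and Y{\i}lmaz \cite{SWY} proposed the vector version of \eqref{eq:decoder}. They derived the vector version of \eqref{eq:LS} from such an RIP, the singular value estimates, and a robust recovery theorem for $\ell_1$ minimization.

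The proof in \cite{LS} adds two steps to this chain. It reduces the matrix problem to the theorem of \cite{SWY} by the method of Oymak et al.\ \cite{OMFH}. It also proves a matrix-RIP for the projected measurements, which need not be independent, using the bound for suprema of chaos processes in \cite{KMR}, Dudley's inequality, and the covering numbers of low-rank matrices from \cite{CP}. We know of no other published proof of \eqref{eq:LS}.

Another way to suppress $\SD$ quantization error is to take iterated moving averages, as in the decimation filters of Candy \cite{Candy} and of Daubechies and Saab \cite{DS}. Following Chou and G\"unt\"urk \cite{CG}, Huynh and Saab \cite{HS} arrange such averages into a block diagonal \emph{condensation operator}, which they build into a different decoder for sparse vectors.

One could shorten \cite{LS} by applying a low-rank recovery theorem directly to the projected or condensed measurements. The main work would then lie in the proof of that theorem. The RIP route \cite{RFP,CP} covers the set of low-rank matrices, extends an estimate from the cover to the whole set, and splits the error into a sequence of low-rank blocks. The small-ball route \cite{KKRT} relies on symmetrization, contraction and concentration for an empirical process, together with a bound on the norm of a random matrix.

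\subsection{Contributions}

Our proof of \eqref{eq:LS}, given as Theorem \ref{thm:main}, takes neither route. Their place is taken by Lemma \ref{lem:transfer}, which says that a linear map $\B$ that roughly preserves the norms of $9^{s\max\{n_1,n_2\}}$ particular matrices satisfies
\[
\|W\|_F^2\le 2\|\B(W)\|_2^2+\frac{48}{s}\|W\|_*^2\qquad\text{for every matrix }W.
\]
The reason is that every $W$ of nuclear norm one is \emph{exactly} the mean of a random element of this finite set with variance $O(1/s)$. Thus there is no approximation step, and the randomness of $\M$ enters only through a tail bound for one fixed matrix. We take $\B$ to be a block average of $\M$, so that this tail bound concerns a sum of independent scalars. Apart from basic linear algebra, convexity and probability, the only fact we quote is that sums of independent sub-Gaussian variables are sub-Gaussian.

The ingredients have the following sources. Lemma \ref{lem:transfer} uses Maurey's empirical method \cite{Pisier}, and its second moment computation is the one in Oliveira's transfer principle for sparse vectors \cite{Oliveira}; see also Lecu\'e and Mendelson \cite{LM}. Those works start from a lower bound on \emph{all} sparse vectors, which requires a uniform estimate of its own. We avoid that step by sampling from a finite set of rank one matrices and asking for bounds only on the finitely many possible sample means. Related arguments appear in \cite{LSJR}, where Maurey's method is applied to tensor norms, and in \cite{BDDW} and \cite{IR}, where Johnson--Lindenstrauss estimates are extended to sparse vectors and to convex hulls, respectively. The matrix in Lemma \ref{lem:H} is the condensation operator of \cite{HS} with one more round of averaging, which we use because \eqref{eq:decoder} constrains only an $\ell_2$ norm. Here it is a device of the proof and is not part of the decoder. Lemma \ref{lem:cone} is the standard argument of Recht, Fazel and Parrilo \cite{RFP}, and Lemma \ref{lem:tail} is a case of Bernstein's inequality. We prove all four lemmas in full.

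\section{Preliminaries}

\subsection{Notation}

Throughout, $k,\ell,m,r,s$ are positive integers and $n:=\max\{n_1,n_2\}$. For matrices, $\langle Y,Z\rangle=\sum_{i,j}Y_{ij}Z_{ij}$, and $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_{2\to2}$ are the Frobenius, nuclear and operator norms. We write $X_k$ for a singular value decomposition of $X$ truncated after its $k$ largest terms, so that
\[
\sigma_k(X)_*=\|X-X_k\|_*=\|X\|_*-\|X_k\|_*.
\]
For a polynomial $h$, we let $\|h\|_2$ be the Euclidean norm of its vector of coefficients.

\subsection{Preliminaries on $\SD$ quantization}\label{sec:SD}

A $\SD$ quantizer of order $r$ maps $y\in\R^m$ to a vector $q$ with entries in an alphabet such as $\{\pm(j-1/2)\beta: 1\le j\le L\}$. It is \emph{stable} if the state vector $u=D^{-r}(y-q)$ obeys $\|u\|_\infty\le\gamma(r)$, with $\gamma(r)$ independent of $m$, for every \emph{admissible} input $y$, that is, whenever $\|y\|_\infty$ is below a fixed threshold. One can achieve $\gamma(r)=\beta/2$ with a large enough alphabet, and $\gamma(r)\le(C_0r)^r\beta$ even with a one-bit alphabet \cite{G,DGK}. We use nothing about the quantizer except \eqref{eq:state}.

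The first lemma provides block averages that nearly annihilate errors of the form $D^ru$.

\begin{lem}\label{lem:H}
For $\ell\le m$, there is a matrix $H\in\R^{\ell\times m}$ whose rows are unit vectors with disjoint supports, such that
\[
\|HD^r\|_{2\to2}\le(12r\ell/m)^r.
\]
\end{lem}

\begin{proof}
Let $p=\lfloor m/((r+1)\ell)\rfloor$. If $p=0$, then $\|D\|_{2\to2}\le2\le12r\ell/m$, and we take the first $\ell$ rows of the identity. Otherwise $p\ge m/(4r\ell)$, and we use blocks of length $N=(r+1)p\le m/\ell$.

Identify a row vector $v\in\R^m$ with the polynomial $\sum_iv_iz^{m-i}$. Then $v\mapsto vD$ is multiplication by $1-z$ modulo $z^m$. The polynomials
\[
h=(1+z+\dots+z^{p-1})^{r+1},\qquad g=(1-z)^rh=(1-z^p)^r(1+z+\dots+z^{p-1})
\]
both have degree less than $N$. The triangle inequality gives $\|g\|_2\le2^r\sqrt p$, and the Cauchy--Schwarz inequality gives $\|h\|_2\ge h(1)/\sqrt N=p^{r+1}/\sqrt N$. Let $H$ have the rows $z^{jN}h/\|h\|_2$ for $0\le j<\ell$, so that $HD^r$ has the rows $z^{jN}g/\|h\|_2$. In both matrices the rows have disjoint supports. Hence
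\[
\|HD^r\|_{2\to2}=\|g\|_2/\|h\|_2\le\sqrt{r+1}\,(2/p)^r\le(3/p)^r\le(12r\ell/m)^r.\qedhere
\]
\end{proof}

\subsection{Preliminaries on low-rank recovery}

The next two lemmas are deterministic. They compare the nuclear and Frobenius norms of the reconstruction error in opposite directions.

\begin{lem}[cf.\ \cite{RFP}]\label{lem:cone}
If $\|X+W\|_*\le\|X\|_*$, then $\|W\|_*\le3\sqrt k\,\|W\|_F+2\sigma_k(X)_*$.
\end{lem}

\begin{proof}
Let $P$ and $Q$ be the orthogonal projections whose kernels are the column space and the row space of $X_k$, respectively. Write $W=W_1+W_2$ with $W_2=PWQ$. Then $W_1=(I-P)W+PW(I-Q)$ has rank at most $2k$ and is orthogonal to $W_2$, so $\|W_1\|_*\le\sqrt{2k}\,\|W\|_F$. The matrices $X_k$ and $W_2$ have orthogonal column spaces and orthogonal row spaces, so their nuclear norms add:
\begin{align*}
\|X_k\|_*+\|W_2\|_*=\|X_k+W_2\|_*&\le\|X+W\|_*+\sigma_k(X)_*+\|W_1\|_*\\
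&\le\|X_k\|_*+2\sigma_k(X)_*+\|W_1\|_*.
\end{align*}
Thus $\|W\|_*\le\|W_1\|_*+\|W_2\|_*\le2\|W_1\|_*+2\sigma_k(X)_*$, and the claim follows since $2\sqrt2\le3$.
\end{proof}

\begin{lem}\label{lem:transfer}
For each $s$, there is a set $\mathcal S\subset\R^{n_1\times n_2}$ with $|\mathcal S|\le9^{sn}$ and the following property. If a linear map $\B:\R^{n_1\times n_2}\to\R^\ell$ satisfies
\begin{equation}\label{eq:JL}
\tfrac12\|Z\|_F^2\le\|\B(Z)\|_2^2\le\tfrac32\|Z\|_F^2
\end{equation}
for all $Z\in\mathcal S$, then
\begin{equation}\label{eq:transfer}
\|W\|_F^2\le2\|\B(W)\|_2^2+\frac{48}s\|W\|_*^2\qquad\text{for all }W\in\R^{n_1\times n_2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal N_d$ be a maximal set of unit vectors in $\R^d$ with mutual distances greater than $1$. The balls of radius $1/2$ around its points are disjoint and lie in a ball of radius $3/2$, so $|\mathcal N_d|\le3^d$. By maximality, for each unit vector $x$ there is $v\in\mathcal N_d$ with $\|x-v\|_2\le1$, that is, with $\langle x,2v\rangle\ge1$. Hence no hyperplane strictly separates a point of the unit ball from $2\mathcal N_d$, and $\conv(2\mathcal N_d)$ contains the unit ball. Define
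\[
\mathcal T=\{4vw^T: v\in\mathcal N_{n_1},\ w\in\mathcal N_{n_2}\},\qquad
\mathcal S=\Big\{\frac{Y_1+\dots+Y_s}s: Y_1,\dots,Y_s\in\mathcal T\Big\}.
\]
Then $|\mathcal S|\le|\mathcal T|^s\le9^{sn}$. Since $\mathcal T\subset\mathcal S$, \eqref{eq:JL} gives $\|\B(Y)\|_2^2\le24$ for all $Y\in\mathcal T$.

To prove \eqref{eq:transfer}, we may assume $\|W\|_*=1$. The singular value decomposition expresses $W$ as a convex combination of matrices $xy^T$ with $x,y$ unit vectors. Each of these lies in $\conv(\mathcal T)$, because $x\in\conv(2\mathcal N_{n_1})$ and $y\in\conv(2\mathcal N_{n_2})$. So $W$ is the mean of a probability distribution on $\mathcal T$. Draw $Y_1,\dots,Y_s$ independently from this distribution, and let $Z\in\mathcal S$ be their average. Using Jensen's inequality, then \eqref{eq:JL}, and then expanding the square, we get
\[
\|W\|_F^2\le\E\|Z\|_F^2\le2\,\E\|\B(Z)\|_2^2
=2\Big(1-\frac1s\Big)\|\B(W)\|_2^2+\frac2s\,\E\|\B(Y_1)\|_2^2.
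\]
The last term is at most $48/s$.
\end{proof}

\subsection{Preliminaries on probabilistic tools}

\begin{defn}
The map $\M$ in \eqref{eq:M} is \emph{sub-Gaussian with parameter $K$} if the entries of $A_1,\dots,A_m$ are independent, and each entry $\eta$ has mean zero, variance one, and $\mathbb P(|\eta|>t)\le\exp(1-t^2/K)$ for all $t\ge0$.
\end{defn}

We use one textbook fact \cite[Propositions 2.5.2 and 2.6.1]{V}. There is a constant $a\ge1$, depending only on $K$, such that every linear combination $\xi$ of these entries whose coefficients have Euclidean norm one satisfies
\begin{equation}\label{eq:subg}
\E\,\xi^2=1\qquad\text{and}\qquad\E\exp(\xi^2/a)\le2.
\end{equation}

\begin{lem}\label{lem:tail}
Let $\M$ be sub-Gaussian with parameter $K$, let $H$ be as in Lemma \ref{lem:H}, and let $\B=\ell^{-1/2}H\M$. For each fixed matrix $Z$, \eqref{eq:JL} fails with probability at most $2\exp(-\ell/(32a^2))$.
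\end{lem}

\begin{proof}
Assume $\|Z\|_F=1$. Then $\|\B(Z)\|_2^2=\frac1\ell\sum_{j=1}^\ell\xi_j^2$, where $\xi_j=\sum_iH_{ji}\langle A_i,Z\rangle$. Since the rows of $H$ are unit vectors with disjoint supports, the $\xi_j$ are independent and satisfy \eqref{eq:subg}. For $|t|\le1/a$, comparing power series gives $\exp(t\xi_j^2)\le1+t\xi_j^2+a^2t^2\exp(\xi_j^2/a)$. Therefore
\[
\E\exp\Big(t\sum_{j=1}^\ell(\xi_j^2-1)\Big)\le\exp(-t\ell)\,(1+t+2a^2t^2)^\ell\le\exp(2a^2t^2\ell).
\]
By Markov's inequality with $t=\pm1/(8a^2)$, each of the two inequalities in \eqref{eq:JL} fails with probability at most $\exp(2a^2t^2\ell-|t|\ell/2)=\exp(-\ell/(32a^2))$.
\end{proof}

\section{Recovery error guarantees}

We now combine the lemmas to prove the main theorem of \cite{LS}, with explicit dependence on $r$.

\begin{thm}[Lybrand and Saab \cite{LS}]\label{thm:main}
Let $\M:\R^{n_1\times n_2}\to\R^m$ be sub-Gaussian with parameter $K$. There are constants $c_1,c_3>0$, depending only on $K$, such that for any $r$ and any $m\ge\ell\ge c_1k\max\{n_1,n_2\}$, the following holds with probability at least $1-2\exp(-c_3\ell)$.

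For all $X\in\R^{n_1\times n_2}$, all $e$ with $\|e\|_\infty\le\epsilon$, and all $q$ that satisfy the stable $\SD$ relation \eqref{eq:state}, every solution of \eqref{eq:decoder} obeys
\begin{equation}\label{eq:main}
\|X^\sharp-X\|_F\le12(12r)^r\Big(\frac m\ell\Big)^{-r+1/2}\gamma(r)+2\,\frac{\sigma_k(X)_*}{\sqrt k}+12\sqrt{\frac m\ell}\,\epsilon .
\end{equation}
In particular, \eqref{eq:LS} holds with $C(r)=12\max\{1,(12r)^r\gamma(r)/\beta\}$.
\end{thm}

\begin{proof}
Let $\B=\ell^{-1/2}H\M$ with $H$ from Lemma \ref{lem:H}, and let $\mathcal S$ be the set from Lemma \ref{lem:transfer} with $s=768k$, so that $48/s=1/(16k)$. Put $c_3=1/(64a^2)$ and $c_1=768\ln(9)/c_3$. By Lemma \ref{lem:tail} and a union bound, \eqref{eq:JL} holds on all of $\mathcal S$ except with probability at most
\[
9^{768kn}\cdot2\exp(-2c_3\ell)\le2\exp(-c_3\ell).
\]
Fix a draw of $\M$ for which it does hold. The rest of the proof is deterministic.

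Let $W=X^\sharp-X$. By \eqref{eq:state}, the pair $(X,e)$ is feasible for \eqref{eq:decoder}, so $\|X+W\|_*\le\|X\|_*$. Lemmas \ref{lem:transfer} and \ref{lem:cone} now give
\[
\|W\|_F\le\sqrt2\,\|\B(W)\|_2+\frac{\|W\|_*}{4\sqrt k}
\le\sqrt2\,\|\B(W)\|_2+\frac34\|W\|_F+\frac{\sigma_k(X)_*}{2\sqrt k},
\]
and hence
\begin{equation}\label{eq:absorb}
\|W\|_F\le6\|\B(W)\|_2+2\,\frac{\sigma_k(X)_*}{\sqrt k}.
\end{equation}
Next, set $u^\sharp=D^{-r}(\M(X^\sharp)+\nu^\sharp-q)$. By \eqref{eq:state} and the constraints in \eqref{eq:decoder},
\[
\M(W)=D^r(u^\sharp-u)+(e-\nu^\sharp),\qquad\|u^\sharp-u\|_2\le2\gamma(r)\sqrt m,\qquad\|e-\nu^\sharp\|_2\le2\epsilon\sqrt m.
\]
Apply $\ell^{-1/2}H$ to this identity. Since $H$ has orthonormal rows, $\|H\|_{2\to2}=1$, and Lemma \ref{lem:H} yields
\[
\|\B(W)\|_2\le2\sqrt{\frac m\ell}\left(\Big(\frac{12r\ell}m\Big)^r\gamma(r)+\epsilon\right).
\]
Substituting this into \eqref{eq:absorb} gives \eqref{eq:main}.
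\end{proof}

\begin{remark}
Relation \eqref{eq:state} is the stability hypothesis from which the proof in \cite{LS} also starts. It holds whenever $\M(X)+e$ is an admissible input. The ratio $\gamma(r)/\beta$ depends only on the quantizer, and \cite{LS} likewise absorbs it into $C(r)$.
\end{remark}

Since $c_1$ and $c_3$ do not depend on $r$, the root-exponential decay in \cite{LS} follows from \eqref{eq:main} by the usual choice of the order.

\begin{cor}[Root-exponential decay \cite{LS}]
Consider a family of $\SD$ quantizers with $\gamma(r)\le(C_0r)^r\beta$, where $C_0\ge1$. Let $\ell=\lceil c_1kn\rceil$, suppose that $\lambda:=m/\ell\ge24C_0$, and use the order $r=\lfloor\sqrt{\lambda/(24C_0)}\rfloor$ with $\epsilon=0$. With probability at least $1-2\exp(-c_3\ell)$, every $X$ of rank at most $k$ for which $\M(X)$ is admissible satisfies
\[
\|X^\sharp-X\|_F\le C\beta\exp(-c\sqrt\lambda),
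\]
where $C,c>0$ depend only on $C_0$.
\end{cor}

\begin{proof}
By \eqref{eq:main}, the error is at most $12\beta\sqrt\lambda\,(12C_0r^2/\lambda)^r\le12\beta\sqrt\lambda\,2^{-r}$. Since $r>\sqrt{\lambda/(24C_0)}-1$, the claim holds for any $0<c<\ln(2)/\sqrt{24C_0}$.
\end{proof}

\end{document}
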